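\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,23cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Moser--Trudinger extremals on closed 4-manifolds]{A short proof of the existence of extremal functions for Moser--Trudinger type inequalities on closed 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.} We give a short proof of the theorem of Li and Ndiaye that the sharp Moser--Trudinger inequalities for the bi-Laplacian and for the Paneitz operator on a closed 4-manifold have extremal functions. Blow-up analysis and capacity estimates are replaced by the Cauchy--Schwarz inequality for the potentials of two level sets, combined with the Euclidean logarithmic Hardy--Littlewood--Sobolev inequality.

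\medskip
\noindent{\bf Keywords}: Moser--Trudinger inequality, Extremal function, Green function, Level sets, Logarithmic Hardy--Littlewood--Sobolev inequality.

\medskip
\noindent{\bf Mathematics Subject Classification}: 46E35, 26D10.
\end{minipage}
\end{center}

\bigskip
\tableofcontents

\section{Introduction}

Inequalities of Moser--Trudinger type take the place of the Sobolev embedding in its limiting case, and they govern many equations with exponential nonlinearity in conformal geometry. Each of them raises two questions: what is the sharp exponent, and is the supremum at that exponent attained?

The sharp exponent was found by Moser \cite{mo} for first derivatives, by Adams \cite{ad} for higher derivatives, and by Fontana \cite{fo} on compact manifolds.

For first derivatives, extremal functions were obtained by Carleson and Chang \cite{cc} on balls, by Flucher \cite{fl} and Lin \cite{lin} on domains, and by Li \cite{li1,li2} on manifolds. For the bi-Laplacian they were obtained by Li and Ndiaye \cite{ln} on closed 4-manifolds and by Lu and Yang \cite{ly} on domains. DelaTorre and Mancini \cite{dm} treated domains of any even dimension, and Wang and Zhu \cite{wz} recently treated singular weights. These four higher order papers all rely on blow-up analysis.

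The purpose of this paper is to give a much shorter proof of the two theorems of \cite{ln}. Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension four, and $\bar u$ is the mean value of $u$.

\begin{teo}\label{t1}
The supremum of $\int_M e^{32\pi^2u^2}dV_g$ over
\[
\mathcal H_1=\Big\{u\in H^2(M):\ \bar u=0,\ \int_M|\D_gu|^2dV_g=1\Big\}
\]
is finite and is attained.
\end{teo}

The conformally covariant counterpart of $\D_g^2$, which appears in the problem of prescribing the $Q$-curvature, is the Paneitz operator
\[
P^4_gu=\D_g^2u-\dv_g\Big(\big(\tfrac23R_g\,g-2Ric_g\big)\nabla u\Big).
\]

\begin{teo}\label{t2}
Suppose that $P_g^4$ is non-negative and that its kernel consists of the constants. Then the supremum of $\int_M e^{32\pi^2u^2}dV_g$ over
\[
\mathcal H_2=\big\{u\in H^2(M):\ \bar u=0,\ \langle P^4_gu,u\rangle=1\big\}
\]
is finite and is attained.
\end{teo}

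\begin{rem}
Apart from standard linear elliptic theory, the only result we quote is the sharp logarithmic Hardy--Littlewood--Sobolev inequality in $\R^4$ (Theorem \ref{hls}). In particular the inequalities of Adams and Fontana are not assumed. The finiteness of the suprema comes out of the proof.
\end{rem}

Let us describe the argument. After a rescaling, the problem is to maximize $\int_Me^{u^2}$ on the unit sphere of a Hilbert space whose Green function is $4\log\frac1{d(x,y)}+h(x,y)$. Call the supremum $S$, and put $\Lambda(p)=\frac{\pi^2}{6}e^{\frac53+h(p,p)}$. We prove that, for every $p\in M$,
\begin{equation}\label{up}
\int_{B_r(p)}e^{u^2}\le\Lambda(p)+\frac{C}{\log(1/r)}\qquad\text{for all $\|u\|\le1$ and all small $r$},
\end{equation}
and that
\begin{equation}\label{low}
S>Vol_g(M)+\Lambda(p).
\end{equation}
Together these prevent a maximizing sequence from concentrating at a point, and so it converges.

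The threshold in \eqref{low} is the one found in \cite{ln}. There it is reached through subcritical maximizers, their Euler--Lagrange equation, a Pohozaev identity, the classification of the blow-up limits, and biharmonic capacity estimates on annuli. We need none of these steps. Instead we apply the Cauchy--Schwarz inequality to the potentials of two superlevel sets of $|u|$. This shows that, above a large height, the mass of $e^{u^2}$ sits where $|u|$ is close to a single level $\tau$. Hence $u^2$ may be replaced by its tangent line $2\tau|u|-\tau^2$. Once the exponent is linear, \eqref{up} follows from Theorem \ref{hls} by duality. For \eqref{low} we test with the potential of a truncated optimizer of Theorem \ref{hls} and use Jensen's inequality. No functions have to be glued, and no explicit energy integral has to be evaluated.

Several of the ideas are borrowed. The comparison of a concentration level with a test function is the scheme of \cite{cc}, Lemma \ref{cc} is the alternative of Lions \cite{lions}, and the gain produced by the $L^2$ norm of the Green function is the one used in \cite{li1,ln}. That near equality can occur only in a short range of levels is the principle behind Moser's one-dimensional lemma and the Adams--Garsia lemma \cite{mo,ad}. Lemma \ref{levels} is a Hilbert space form of it. The duality in Lemma \ref{onofri} comes from \cite{be,cl}, and the role of $h(p,p)$ in logarithmic Hardy--Littlewood--Sobolev inequalities on manifolds was established by Okikiolu \cite{ok}.

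The closest earlier arguments are those of Iula and Mancini \cite{im}, who deduce the Carleson--Chang bound on the disk from Onofri's inequality, and of J.~Li and Sun \cite{ls}, who prove existence on balls by entropy and duality. Both first reduce to radial functions by the P\'olya--Szeg\H o inequality, which is not available here. To our knowledge, the linearization for arbitrary functions (Lemmas \ref{levels} and \ref{linear}) and the treatment of the test function by Jensen's inequality are new.

Section 2 fixes the notation and recalls the Green function and Theorem \ref{hls}. Section 3 proves Theorem \ref{t1} in five short subsections, dealing with concentration, the linearization, the bound \eqref{up}, the bound \eqref{low}, and the conclusion. It is written for a class of operators that contains $P^4_g$, and Section 4 deduces Theorem \ref{t2}.

\section{Notations and Preliminaries}

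We write $d$ for the geodesic distance, $B_r(p)$ for geodesic balls, and $|E|$ for the volume of $E\subset M$. Integrals on $M$ are taken with respect to $dV_g$. Fix a smooth symmetric $2$-tensor $A$ and let
\begin{equation}\label{P}
Pu=\D_g^2u-\dv_g(A\nabla u),\qquad
\langle Pu,v\rangle=\int_M\big(\D_gu\,\D_gv+A(\nabla u,\nabla v)\big).
\end{equation}
We assume that
\begin{equation}\label{hyp}
P\ge0\qquad\text{and}\qquad\ker P=\R .
\end{equation}
This holds for $A=0$, which is the case of Theorem \ref{t1}. Constants denoted by $C$, $C_0$ or implied by $O(\cdot)$ depend only on $(M,g)$ and $A$.

By \eqref{hyp} and ellipticity, $H=\{u\in H^2(M):\bar u=0\}$ is a Hilbert space for
\[
(u,v)=\frac1{32\pi^2}\langle Pu,v\rangle,\qquad \|u\|^2=(u,u),
\]
and this norm is equivalent to the $H^2$ norm. Multiplying $u$ by $\sqrt{32\pi^2}$ turns the problem into that of attaining
\[
S=\sup\{J(u):u\in H,\ \|u\|=1\}\in(0,+\infty],\qquad J(u)=\int_Me^{u^2}.
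\]

The expansion of the Green function is classical (see for instance \cite{cy}). We include a proof of the form we need.

\begin{lem}\label{green}
There is a symmetric kernel
\begin{equation}\label{G}
G(x,y)=4\log\frac1{d(x,y)}+h(x,y),\qquad h\text{ Lipschitz on }M\times M,
\end{equation}
such that for $f\in L^\infty(M)$ the potential $Gf=\int_MG(\cdot,y)f(y)\,dV_g(y)$ lies in $H$ and
\begin{equation}\label{rep}
(Gf,u)=\int_Mfu\qquad\text{for all }u\in H.
\end{equation}
Moreover,
\begin{equation}\label{pot}
\sup_M|Gf|\le\log\|f\|_{L^\infty}+C_0\qquad\text{whenever }\int_M|f|=1.
\end{equation}
\end{lem}

\begin{proof}
Let $G_y=G(\cdot,y)$ be the solution of $PG_y=32\pi^2(\delta_y-1/|M|)$ with mean zero. Since $P$ is self-adjoint, $G$ is symmetric and \eqref{rep} holds.

Let $\Gamma_y$ be $4\log(1/d(\cdot,y))$ multiplied by a fixed radial cut-off supported within the injectivity radius. In normal coordinates $z$ at $y$, the operator $P$ differs from the Euclidean bi-Laplacian $\D_0^2$ by an operator whose coefficients are $O(|z|^2)$ in order four, $O(|z|)$ in order three, and $O(1)$ in lower orders. As $\D_0^2(4\log\frac1{|z|})=32\pi^2\delta_0$, we get $P(G_y-\Gamma_y)=O(d(\cdot,y)^{-2})$, which is bounded in $L^{3/2}$ uniformly in $y$. The mean of $G_y-\Gamma_y$ is bounded too. So $G_y-\Gamma_y$ is bounded in $W^{4,3/2}(M)\subset C^1(M)$. Thus $h$ is Lipschitz in $x$ uniformly in $y$, and by symmetry it is Lipschitz in both variables.

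For \eqref{pot}, put $N=\|f\|_{L^\infty}$ and $d=d(x,\cdot)$. By \eqref{G} we have $|G(x,\cdot)|\le\log N+\log_+\frac1{Nd^4}+C$. Since $|B_r(x)|\le Cr^4$,
\[
\int_M|f|\log_+\frac1{Nd^4}\le N\int_0^\infty\big|\{Nd^4<e^{-s}\}\big|\,ds\le C.\qedhere
\]
\end{proof}

By a \emph{density} we mean a bounded, non-negative, compactly supported function with integral $1$. For densities $\rho$ on $M$ and $\sigma$ on $\R^4$, set
\[
F(\rho)=\|G\rho\|^2-\int_M\rho\log\rho,\qquad
F_0(\sigma)=\iint_{\R^4\times\R^4}4\log\frac1{|x-y|}\,\sigma(x)\sigma(y)\,dx\,dy-\int_{\R^4}\sigma\log\sigma\,dx .
\]
The functional $F_0$ is invariant under the dilations $\sigma\mapsto\epsilon^{-4}\sigma(\cdot/\epsilon)$. The sharp logarithmic Hardy--Littlewood--Sobolev inequality in $\R^4$ reads as follows.

\begin{teo}[Carlen--Loss \cite{cl}, Beckner \cite{be}]\label{hls}
Let $\sigma_*(x)=\frac6{\pi^2}(1+|x|^2)^{-4}$. Every density $\sigma$ on $\R^4$ satisfies
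\[
F_0(\sigma)\le F_0(\sigma_*)=\frac53+\log\frac{\pi^2}6 .
\]
\end{teo}

The numerical value plays no role below. We define $\Lambda(p)$ by
\[
\log\Lambda(p)=F_0(\sigma_*)+h(p,p).
\]

Fix $r_0\in(0,1/e)$, smaller than a third of the injectivity radius, such that $G(x,y)>0$ whenever $d(x,y)\le2r_0$. Let $r\le r_0$, let $\rho$ be a density vanishing outside $B_r(p)$, and write $\rho\,dV_g=\tilde\rho\,dx$ in normal coordinates at $p$. In these coordinates, on $B_r(p)$,
\[
dV_g=(1+O(r^2))\,dx,\qquad d(x,y)=(1+O(r^2))|x-y|,\qquad h(x,y)=h(p,p)+O(r).
\]
Since $\|G\rho\|^2=\iint G(x,y)\rho(x)\rho(y)$ by \eqref{rep}, it follows that, uniformly in $\rho$,
\begin{equation}\label{transfer}
F(\rho)=F_0(\tilde\rho)+h(p,p)+O(r).
\end{equation}

\section{Proof of Theorem \ref{t1}}

In this section $P$ is any operator of the form \eqref{P} that satisfies \eqref{hyp}.

\subsection{Level sets and concentration behavior}
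We begin with the inequality on which the proof rests.

\begin{lem}\label{levels}
Let $u\in H$ with $\|u\|\le1$, and let $B\subset M$ be measurable. Put
\[
E_t=\{x\in B:|u(x)|>t\},\qquad m(t)=e^{t^2}|E_t| .
\]
Then
\begin{equation}\label{two}
m(s)^3\,m(t)\le Ce^{-2s(t-s)}\qquad\text{for }0\le s\le t.
\end{equation}
In particular, taking $s=t$, we have $m(t)\le C$.
\end{lem}

\begin{proof}
We may assume $|E_t|>0$. Let $f_t=\sgn(u)\one_{E_t}/|E_t|$, and define $f_s$ likewise. By \eqref{rep}, $(u,Gf_s+Gf_t)\ge s+t$. By \eqref{rep} and \eqref{pot}, both $\|Gf_s\|^2$ and $(Gf_s,Gf_t)$ are at most
\[
\sup_M|Gf_s|\le\log\frac1{|E_s|}+C_0=s^2-\log m(s)+C_0,
\]
and similarly $\|Gf_t\|^2\le t^2-\log m(t)+C_0$. The Cauchy--Schwarz inequality gives
\[
(s+t)^2\le\|Gf_s+Gf_t\|^2\le3\big(s^2-\log m(s)\big)+t^2-\log m(t)+4C_0,
\]
which is \eqref{two}.
\end{proof}

The case $s=t$ is enough for the concentration-compactness alternative.

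\begin{lem}\label{cc}
Let $\|u_k\|=1$ and $u_k\rightharpoonup u$ in $H$. Along a subsequence, the following hold.
\begin{itemize}
\item[a)] If $u\ne0$, then $J(u_k)\to J(u)<\infty$.
\item[b)] If $u=0$, there is $p\in M$ such that $\int_{M\setminus B_r(p)}e^{u_k^2}\to|M\setminus B_r(p)|$ for every $r>0$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $u_k\to u$ in $H^1(M)$ and almost everywhere. It suffices to find $v_k\in H$ with
\begin{equation}\label{vk}
\limsup_k\|v_k\|<1\qquad\text{and}\qquad u_k-v_k\ \text{ uniformly bounded on }U,
\end{equation}
where $U=M$ in a) and $U=M\setminus B_r(p)$ in b). Indeed, if $\|v_k\|\le\theta<1$, Lemma \ref{levels} gives $|\{|v_k|>t\}|\le Ce^{-t^2/\theta^2}$. Then $e^{u_k^2}$ is bounded in $L^q(U)$ for $1<q<\theta^{-2}$, and Vitali's theorem yields $\int_Ue^{u_k^2}\to\int_Ue^{u^2}<\infty$.

a) Choose a smooth $\varphi\in H$ with $\|u-\varphi\|<\|u\|$, and let $v_k=u_k-\varphi$. Then
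\[
\|v_k\|^2\to1-\|u\|^2+\|u-\varphi\|^2<1 .
\]

b) Since $u_k\to0$ in $H^1(M)$, a subsequence of $\frac1{32\pi^2}|\D_gu_k|^2dV_g$ converges weakly to a probability measure $\mu$. Let $p$ be any point of its support. Given $r$, choose a smooth $\eta:M\to[0,1]$ that vanishes near $p$ and equals $1$ outside $B_r(p)$. Let $v_k=\eta u_k-\overline{\eta u_k}$. Then $\overline{\eta u_k}\to0$, while $\nabla v_k$ and $\D_gv_k-\eta\D_gu_k$ tend to $0$ in $L^2$. Hence $\|v_k\|^2\to\int_M\eta^2d\mu<1$, and \eqref{vk} holds.
\end{proof}

\subsection{Linearization of the exponent}
For every $\tau$ we have $e^{u^2}\ge e^{2\tau|u|-\tau^2}$. The next lemma shows that on a small set this can almost be reversed in the mean, if $\tau$ is well chosen.

\begin{lem}\label{linear}
Let $u\in H$ with $\|u\|\le1$, let $B\subset M$ be measurable, and let $L\ge1$. There is $\tau\ge L$ such that
\[
\int_Be^{u^2}\le\int_Be^{2\tau|u|-\tau^2}+e^{L^2}|B|+\frac C{L^2}.
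\]
\end{lem}

\begin{proof}
The function $m$ of Lemma \ref{levels} is bounded, so we can choose $\tau\ge L$ with $m(t)\le2m(\tau)$ for all $t\ge L$. For $t\ge L$, write
\[
a=\min(t,\tau)\ge L,\qquad\delta=|t-\tau| .
\]
The numbers $a$ and $a+\delta$ are $t$ and $\tau$ in some order, so $m(t)^4\le8\,m(a)^3m(a+\delta)$. By \eqref{two},
\begin{equation}\label{decay}
m(t)\le Ce^{-a\delta/2}.
\end{equation}

Let $\Psi(t)=e^{t^2}-e^{2\tau t-\tau^2}$. On $[0,L]$ we have $\Psi\le e^{L^2}$. For $t\ge L$, the inequalities $e^{-\delta^2}\ge1-\delta^2$, $\tau\le a+\delta$ and $a\ge1$ give
\[
\Psi'(t)=2e^{t^2}\big(t-\tau e^{-\delta^2}\big)\le2e^{t^2}\big(\delta+\tau\delta^2\big)\le2e^{t^2}\delta(1+a\delta)^2 .
\]
By the layer cake formula,
\[
\int_B\Psi(|u|)\le e^{L^2}|B|+2\int_L^\infty\delta(1+a\delta)^2\,m(t)\,dt .
\]
By \eqref{decay} the last integrand is at most $C\delta e^{-a\delta/4}\le C|t-\tau|e^{-L|t-\tau|/4}$, whose integral over $\R$ is $O(L^{-2})$.
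\end{proof}

\subsection{The upper bound on small balls}
A linear exponent is handled by duality.

\begin{lem}\label{onofri}
For $p\in M$, $r\le r_0$ and $v\in H$,
\[
\int_{B_r(p)}e^{2|v|-\|v\|^2}\le\Lambda(p)e^{Cr}.
\]
\end{lem}

\begin{proof}
By approximation and Fatou's lemma we may take $v$ smooth. Put $B=B_r(p)$, $Z=\int_Be^{2|v|}$, $\rho=\one_Be^{2|v|}/Z$ and $f=\sgn(v)\rho$. As $G>0$ on $B\times B$, we have $\|Gf\|^2\le\|G\rho\|^2$. Therefore
\[
\log Z=2\int_M|v|\rho-\int_M\rho\log\rho=2(v,Gf)-\int_M\rho\log\rho\le\|v\|^2+F(\rho).
\]
By \eqref{transfer} and Theorem \ref{hls}, $F(\rho)\le\log\Lambda(p)+Cr$.
\end{proof}

\begin{prop}\label{upper}
For $p\in M$, $r\le r_0$ and $u\in H$ with $\|u\|\le1$,
\[
\int_{B_r(p)}e^{u^2}\le\Lambda(p)+\frac C{\log(1/r)} .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{linear} with $B=B_r(p)$ and $L^2=\log(1/r)$, so that $e^{L^2}|B|\le Cr^3$. Then apply Lemma \ref{onofri} to $v=\tau u$, noting that $\|v\|^2\le\tau^2$.
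\end{proof}

\subsection{The test function}

\begin{prop}\label{test}
For every $p\in M$ we have $S>|M|+\Lambda(p)$.
\end{prop}

\begin{proof}
For small $r$, restrict $\sigma_*$ to $\{|x|<1/r\}$ and normalize it to have integral $1$. We have $\sigma_*(x)=O(|x|^{-8})$ at infinity, and
\[
|\log\sigma_*(x)|+\int_{\R^4}\big|\log|x-y|\big|\,\sigma_*(y)\,dy\le C\log(2+|x|).
\]
So this truncation changes $F_0$ by $O(r^4\log\frac1r)$. Now dilate by the factor $\epsilon=r^2$, which leaves $F_0$ unchanged, and transfer the result to $B=B_r(p)$ by normal coordinates. By \eqref{transfer} we obtain a density $\rho_r$, positive on $B$ and zero elsewhere, with
\[
F(\rho_r)=\log\Lambda(p)+O(r),\qquad\rho_r\le Cr^{-8}.
\]
Let $c=\|G\rho_r\|$, which is positive because $\rho_r$ is not constant. Our test function is
\[
u=\frac{G\rho_r}{c}.
\]
Clearly $\|u\|=1$. By \eqref{rep} and \eqref{pot},
\[
\int_Mu\rho_r=c,\qquad c^2\le\sup_M|G\rho_r|\le C\log\frac1r .
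\]

Inside $B$ we use Jensen's inequality for the measure $\rho_r\,dV_g$, first for the exponential and then for the square:
\[
\log\int_Be^{u^2}=\log\int_Be^{u^2-\log\rho_r}\rho_r\ge\int_Bu^2\rho_r-\int_B\rho_r\log\rho_r\ge c^2-\int_B\rho_r\log\rho_r=F(\rho_r).
\]

Outside $B$ we use $e^{u^2}\ge1+u^2$. As $r\to0$, $G\rho_r(x)\to G(x,p)$ for every $x\ne p$. By Fatou's lemma there is $\kappa>0$ such that $\int_{M\setminus B}(G\rho_r)^2\ge\kappa$ for all small $r$.

Adding the two contributions, we find
\[
J(u)\ge e^{F(\rho_r)}+|M|-|B|+\frac{\kappa}{c^2}\ge|M|+\Lambda(p)-Cr+\frac{\kappa}{C\log(1/r)} .
\]
For small $r$ the right-hand side exceeds $|M|+\Lambda(p)$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{end}
Take $u_k\in H$ with $\|u_k\|=1$ and $J(u_k)\to S$. We may assume that $u_k\rightharpoonup u$ in $H$.

Suppose that $u=0$, and let $p$ be the point given by Lemma \ref{cc} b). By Proposition \ref{upper},
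\[
S\le|M|+\Lambda(p)+\frac C{\log(1/r)}\qquad\text{for every }r\le r_0 .
\]
Letting $r\to0$ contradicts Proposition \ref{test}.

Hence $u\neq0$, and Lemma \ref{cc} a) gives $S=J(u)<\infty$. We have $\|u\|\le1$, and $\|u\|<1$ would imply $J(u/\|u\|)>S$. So $\|u\|=1$ and $u$ attains $S$. For $A=0$, the function $u/\sqrt{32\pi^2}$ belongs to $\mathcal H_1$ and is the required extremal. \qed

\begin{rem}
Since $\|u_k\|=\|u\|$, the convergence is strong. Thus every maximizing sequence has a subsequence converging in $H^2(M)$.
\end{rem}

\section{Proof of Theorem \ref{t2}}

The Paneitz operator has the form \eqref{P} with $A=\frac23R_g\,g-2Ric_g$, and \eqref{hyp} is exactly the hypothesis of Theorem \ref{t2}. Sections 2 and 3 were written for every such operator. Subsection \ref{end} therefore gives $u\in H$ with $\|u\|=1$ and $J(u)=S<\infty$. The function $u/\sqrt{32\pi^2}$ belongs to $\mathcal H_2$ and attains the supremum. \qed

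\end{document}
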